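\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\U{{\mathrm U}}
\newcommand\SU{{\mathrm{SU}}}
\newcommand\SL{{\mathrm{SL}}}
\newcommand\Z{{\mathbb Z}}
\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\An{{\mathbb A}}
\newcommand\Dk{{\mathbb D}}
\newcommand\cA{{\mathcal A}}
\newcommand\cD{{\mathcal D}}
\newcommand\cE{{\mathcal E}}
\newcommand\cK{{\mathcal K}}
\newcommand\cL{{\mathcal L}}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\re{Re}

\title{Heat-kernel Yang--Mills theory on $\Z^d$ at strong coupling, uniformly in $N$}
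\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $\U(N)$ lattice Yang--Mills theory on $\Z^d$ with the heat-kernel action at rescaled time $T\ge 2\log d+O(\log\log d)$. For every $N\ge1$ we prove uniqueness of the Gibbs measure, a mass gap, and an area law for arbitrary loops. The constants do not depend on $N$, and the string tension is at least $T/2-O(\log T)$. Wilson loop expectations have an expansion in powers of $1/N^2$ whose coefficients and remainders obey area laws. The range of $T$ is optimal to leading order: as $d\to\infty$, the large-$N$ plaquette expectation passes from $0$ to $1$ at $T\sim2\log d$.

The proof rests on two new estimates. The first is a maximum principle on a tube in $\SL_N(\C)$, which shows that Haar integrals with a small complex action in the 't Hooft scaling never vanish. The second writes each determinant sector of the heat kernel as the exponential of a small analytic potential. Together they give a strong-coupling expansion which converges uniformly in $N$, also for the Wilson action.
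\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Lattice Yang--Mills and the heat-kernel action}

Let $d\ge2$, $N\ge1$ and $T>0$. The heat-kernel action, which goes back to Migdal \cite{Mig75}, gives each plaquette the weight
\[
Q(U)=\sum_{\lambda}d_\lambda\, e^{-\frac{T}{2N}C_2(\lambda)}\chi_\lambda(U),\qquad
C_2(\lambda)=\sum_i\lambda_i^2+\sum_{i<j}(\lambda_i-\lambda_j).
\]
The sum runs over the highest weights $\lambda_1\ge\dots\ge\lambda_N$ of $\U(N)$, with dimensions $d_\lambda$ and characters $\chi_\lambda$. For a finite subcomplex $\Lambda\subset\Z^d$ with edges $E(\Lambda)$ and plaquettes $P(\Lambda)$, the Yang--Mills measure is
\[
d\mu_{\Lambda,N}(U)\propto\prod_{p\in P(\Lambda)}Q(U_p)\prod_{e\in E(\Lambda)}dU_e ,
\]
where $U_p$ is the holonomy around $p$. Put $\tr=N^{-1}\Tr$. For a family of loops $L=(\ell_1,\dots,\ell_k)$, the normalized Wilson loop expectation is
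\[
\Phi_{\Lambda,N}(L)=\int W_L\,d\mu_{\Lambda,N},\qquad W_L=\prod_i\tr U_{\ell_i}.
\]
Strong coupling means that $T$ is large.

\subsection{Large-$N$ regime}

The master field is the limit of $\Phi_{\Lambda,N}$ as $N\to\infty$. For the Wilson action at strong coupling, it was constructed and expanded in $1/N$ by Chatterjee and Jafarov \cite{Cha19,CJ16,Jaf16}; see \cite{SZZ23,BCS24,Nis25} for other approaches.

For the heat-kernel action, the closest work is that of Lemoine \cite{Lem26}. For $T$ above an unspecified threshold $T_0(d)$, it gives an asymptotic expansion in powers of $1/N$ with exponentially local coefficients, and factorization at leading order. It also gives an area law for each coefficient, above a threshold depending on the order. It contains no statement on the infinite-volume limit, on confinement or on the mass gap at a fixed $N$.

\subsection{Confinement and mass gap}

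At fixed $N$, both properties follow from the cluster expansion of Osterwalder and Seiler \cite{OS78}. That expansion needs the plaquette weight to be uniformly close to a constant. Here $\log Q$ has size $N^2e^{-T/2}$, so it needs $T\gtrsim\log N$.

For the Wilson action this barrier has been partly removed. A mass gap in the 't Hooft regime is due to Shen, Zhu and Zhu \cite{SZZ23} for $\SU(N)$, and to Nissim \cite{Nis25} for $\U(N)$. Cao, Nissim and Sheffield proved an area law for rectangles, first at 't Hooft coupling $O(1/N)$ with a string tension independent of $N$ \cite{CNS25a}, then in the 't Hooft regime with constants depending on $N$ \cite{CNS25b}. In $d=3$, an area law for rectangles at every coupling, again with constants depending on $N$, is obtained in \cite{Tom26}. We know of no strong-coupling expansion on the lattice that has been shown to converge uniformly in $N$.

\subsection{Main results}

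Let $|L|$ be the total length of $L$ and $j_L$ its edge current. A \emph{filling} of $L$ in $\Lambda$ is a finitely supported $n:P(\Lambda)\to\Z$ with $\partial n=j_L$. We measure fillings with and without multiplicities:
\[
\cA_\Lambda(L)=\inf\sum_p|n_p|,\qquad \cA^\circ_\Lambda(L)=\inf\#\{p:n_p\ne0\}.
\]
The first is the area used in \cite{Lem26}. For a simple planar loop in $\Lambda=\Z^d$, both equal the enclosed area. With absolute constants $C_0$ and $C$, set
\[
\sigma=\frac T2-\log\bigl(C_0\,d\,(1+T)^5\bigr),\qquad \Gamma_g=\bigl(CT(g+1)\bigr)^{16g}.
\]
The condition $\sigma>0$ holds as soon as $T\ge2\log d+10\log\log(3d)+C$. In the next two theorems, $\Lambda$ contains the loops and is either finite or equal to $\Z^d$.

\begin{theorem}[Construction of the master field]\label{thm:main}
Assume $\sigma>0$.
\begin{enumerate}
\item For every $N\ge1$ there is a unique Gibbs measure $\mu_{\Z^d,N}$, and $\mu_{\Lambda,N}\to\mu_{\Z^d,N}$ as $\Lambda\uparrow\Z^d$.
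\item There are coefficients $\Phi^{(j)}_\Lambda(L)$ such that, for all $g\ge0$ and all $N\ge1$,
\[
\Bigl|\Phi_{\Lambda,N}(L)-\sum_{j<g}N^{-2j}\Phi_\Lambda^{(j)}(L)\Bigr|\le C^{|L|}\,\Gamma_g\,N^{-2g}\,e^{-\sigma\cA^\circ_\Lambda(L)} .
\]
\item With $r=\dist(L,\Lambda^c)$,
\[
|\Phi_{\Lambda,N}(L)-\Phi_{\Z^d,N}(L)|\le C^{|L|}e^{-\sigma r},\qquad
|\Phi^{(g)}_{\Lambda}(L)-\Phi^{(g)}_{\Z^d}(L)|\le C^{|L|}\Gamma_g\,e^{-\sigma r}.
\]
\item The master field factorizes: $\Phi^{(0)}_\Lambda(\ell_1,\dots,\ell_k)=\prod_i\Phi^{(0)}_\Lambda(\ell_i)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Area law and mass gap]\label{thm:area}
Assume $\sigma>0$. For all $N\ge1$ and $g\ge0$,
\begin{equation}\label{eq:area}
|\Phi_{\Lambda,N}(L)|\le C^{|L|}e^{-\sigma\cA^\circ_\Lambda(L)},\qquad
|\Phi^{(g)}_\Lambda(L)|\le C^{|L|}\Gamma_g\,e^{-\sigma\cA_\Lambda(L)} .
\end{equation}
If $r=0$, or if $L$ and $L'$ lie on opposite sides of a coordinate slab of integer width $r$, then
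\begin{equation}\label{eq:gap}
|\Phi_{\Lambda,N}(L\cup L')-\Phi_{\Lambda,N}(L)\Phi_{\Lambda,N}(L')|\le C^{|L|+|L'|}\,\Gamma_1\,N^{-2}e^{-4\sigma r}.
\end{equation}
\end{theorem}

These statements contain Theorems~1.1 and~1.2 of \cite{Lem26}, and our proof does not use the results of that paper. They add that the odd orders vanish, that one explicit threshold serves for all orders, and that the estimates hold at every finite $N$.

Two features of \eqref{eq:area} cannot be improved. In $d=2$, a simple loop of area $A$ has expectation $e^{-TA/2}$, so the leading term of $\sigma$ is sharp. Moreover, $\cA^\circ$ cannot be replaced by $\cA$ at finite $N$. Indeed, let $\ell$ wind $N$ times around a square of area $A$ in $\Z^2$. The character expansion of $\Tr U^N$ contains $\pm\det U$, which has the smallest Casimir number in it. Hence $|\Phi_{\Z^2,N}(\ell)|\sim N^{-1}e^{-TA/2}$ as $A\to\infty$, whereas $\cA(\ell)=NA$.

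The threshold is also sharp to leading order in high dimension, in agreement with the mean-field prediction of a bulk transition \cite{DZ83}.

\begin{proposition}[End of the strong-coupling regime]\label{prop:range}
Fix $\tau>0$ and let $T=\tau\log d$. Let $\overline\Phi_{n,N}$ be the average of $\Phi_{\Lambda,N}(\partial p)$ over the plaquettes of $\Lambda=[-n,n]^d$. As $d\to\infty$,
\[
\sup_{n,N\ge1}|\overline\Phi_{n,N}|\to0\quad\text{if }\tau>2,\qquad
\inf_{n\ge1}\liminf_{N\to\infty}\overline\Phi_{n,N}\to1\quad\text{if }\tau<2 .
\]
\end{proposition}

The method applies as well to the Wilson action, where it removes both the dependence on $N$ and the restriction to rectangles in \cite{CNS25b}. Unlike there, our threshold is not numerically explicit.

\begin{theorem}[Wilson action]\label{thm:wilson}
Replace $Q(U)$ by $\exp(\beta N(\Tr U+\Tr U^{-1}))$. There is an absolute constant $C$ such that, for all $N\ge1$, all finite $\Lambda$ and all complex $\beta$ with $Cd|\beta|\le1$, the partition function is non-zero and
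\[
|\Phi_{\Lambda,N}(L)|\le(3e)^{|L|}(Cd|\beta|)^{\cA_\Lambda(L)}.
\]
\end{theorem}

\subsection{Overview of the proof}

We construct a complex deformation of the model which is analytic and bounded in a disc independent of $N$ and $\Lambda$. Decay estimates then follow from the vanishing of low-order Taylor coefficients.

Section~\ref{sec:hk} concerns a single plaquette. We split $Q$ into determinant sectors, using the stable coordinates of \cite{LM25,Lem26}. The formal logarithm of a sector, familiar from the Gross--Taylor expansion \cite{GT93}, is bounded up to order $cN$ in a weighted norm inspired by \cite{Cha19}. A determinantal identity then shows that this truncated series describes the true heat kernel up to an exponentially small relative error.

Section~\ref{sec:tube} shows that Haar integrals over $\SU(N)^E$ with a small complex potential do not vanish. The underlying idea is Parisi's complex Langevin dynamics \cite{Par83}; see \cite{ASS10} for its usual difficulties. We show that its generator on $\SU(N)$ contains an inward drift of order $N$, which confines it to a tube. Non-vanishing uniform in $N$ is studied by other methods, for the HCIZ and BGW integrals, in \cite{Nov22}.

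In Section~\ref{sec:exp} we separate $\U(1)$ from $\SU(N)$, as in \cite{CNS25b,Nis25}, and divide the partition function by a non-vanishing $\SU(N)$ integral. The quotient is of order $C$ per plaquette instead of $e^{cN^2}$, so a classical polymer expansion \cite{OS78,KP86} applies. Section~\ref{sec:master} extracts the $1/N^2$ expansion by the polynomial method of Chen, Garza-Vargas, Tropp and van Handel \cite{CGTV}, and proves uniqueness by curvature arguments in the spirit of \cite{SZZ23}.

\subsection{Standing conventions}

The letters $C$ and $c$ denote positive absolute constants, which may change from line to line. Throughout, $T$ exceeds a large absolute constant. This follows from $\sigma>0$ when $C_0$ is large, and $\sigma>0$ also gives $\log d\le T$.

Loops are non-empty words. Two plaquettes are adjacent if they share an edge, and connectedness of plaquette sets refers to this relation. We write $\dist(L,\Lambda^c)$ for the least length of a chain of adjacent plaquettes which starts at a plaquette containing an edge of $L$ and ends outside $\Lambda$. The operator norm is $\|\cdot\|$. The groups carry the Hilbert--Schmidt metric and normalized Haar measure.

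\section{Stable representations and heat-kernel estimates}\label{sec:hk}

\subsection{Determinant sectors}

Let $i_0=\lceil N/2\rceil$ and put
\[
k(\lambda)=\lambda_{i_0},\qquad m(\lambda)=\sum_i|\lambda_i-k(\lambda)|,\qquad \cE(\lambda)=m(\lambda)+k(\lambda)^2 .
\]
Since $k(\lambda)$ is a median of $\lambda$, we have $\sum_i\lambda_i^2\ge Nk^2/2$ and $\sum_{i<j}|\lambda_i-\lambda_j|\ge Nm/2$. Also $C_2(\lambda)\geq N$ for $\lambda\ne0$, as one sees by separating constant from non-constant weights. Hence
\begin{equation}\label{eq:cas}
C_2(\lambda)\ge N\max(1,\cE(\lambda)/2)\qquad(\lambda\ne0).
\end{equation}
Let $Q_k$ be the part of $Q$ with $k(\lambda)=k$, and let $\pi_m$ be the part of $Q_0$ with $m(\lambda)=m$. These functions are holomorphic on $\mathrm{GL}_N(\C)$. Adding $k$ to every $\lambda_i$ increases $C_2$ by $2k\sum_i\lambda_i+Nk^2$, so
\begin{equation}\label{eq:sector}
Q_k(Z)=e^{-Tk^2/2}(\det Z)^k\,Q_0(e^{-Tk/N}Z).
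\end{equation}

Write $\An_b=\{z:e^{-b}\le|z|\le e^b\}$, and let $Z$ have spectrum in $\An_5$. Then $|\chi_\lambda(Z)|\le|\det Z|^kd_\lambda e^{5m}$. If $\lambda^\pm$ are the partitions formed by the positive and negative parts of $\lambda-k$, then $d_\lambda\le d_{\lambda^+}d_{\lambda^-}\le N^m$. The Cauchy identity $\sum_\alpha d_\alpha^2y^{|\alpha|}=(1-y)^{-N^2}$ and \eqref{eq:cas} give
\begin{equation}\label{eq:crude}
|Q_k(Z)|\le|\det Z|^k\exp\bigl(-Tk^2/4+Ce^{-T/4}N^2\bigr).
\end{equation}
At most $C^n$ weights have $\cE=n$. So if in addition $N<2T$ and $\frac12\le|\det Z|\le2$, then
\begin{equation}\label{eq:smallN}
|Q(Z)-1|\le\sum_{n\ge1}(CT^2)^ne^{-\frac T2\max(1,n/2)}\le CT^4e^{-T/2}.
\end{equation}

\subsection{The formal logarithm}

We use polynomials in variables $x_j$, $j\in\Z\setminus\{0\}$, with $\deg x_j=|j|$, evaluated at $x_j=\tr Z^j$. A polynomial is \emph{symmetric} if it is invariant under the substitution $(x_j)\mapsto(x_{-j})$. To $f$ we associate
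\[
F(Z)=N^2f(x(Z)),\qquad \cD F(Z)=\frac{d}{d\xi}F(e^\xi Z)\Big|_{\xi=0}.
\]
Let $\Dk_b=\{x:|x_j|\le e^{b|j|}\text{ for all }j\}$. If $b\geq9$ and $|f|\le\eta$ on $\Dk_b$, Cauchy's estimates give, on $\Dk_{b-1}$,
\begin{equation}\label{eq:cauchy}
|\partial_jf|\le C\eta e^{-b|j|},\qquad|\partial_j\partial_lf|\le C\eta e^{-b(|j|+|l|)} .
\end{equation}
Consequently, if $Z$ has spectrum in $\An_5$ and $|\re\xi|\le b-6$,
\begin{equation}\label{eq:taylor}
|\cD F(Z)|\le C\eta N^2,\qquad |F(e^\xi Z)-F(Z)-\xi\,\cD F(Z)|\le C\eta N^2|\xi|^2 .
\end{equation}

For an orthonormal basis of $\mathfrak u(N)$ one has $\sum_aX_aAX_a=-\Tr(A)I$ and $\sum_a\Tr(X_aA)\Tr(X_aB)=-\Tr(AB)$. The Laplacian of $\U(N)$ therefore acts on polynomials by $-\Delta/N=\mathcal N+\cK$, where
\begin{align*}
\mathcal N&=\sum_j|j|x_j\partial_j-N^{-2}\sum_jj^2\partial_j\partial_{-j},\\
\cK&=\sum_j|j|\sum_{\substack{a+b=j\\ab>0}}x_ax_b\,\partial_j+N^{-2}\sum_{j+l\ne0}jl\,x_{j+l}\,\partial_j\partial_l .
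\end{align*}
Define polynomials $\Pi_m$ by the formal identity
\begin{equation}\label{eq:mehler}
\sum_{m\ge0}q^m\Pi_m=\prod_{j\ge1}\frac1{1-q^{2j}}\exp\Bigl(N^2\,\frac{q^j(x_j+x_{-j})-q^{2j}(1+x_jx_{-j})}{j(1-q^{2j})}\Bigr),
\end{equation}
and put $M=\lfloor N/100\rfloor$.

\begin{lemma}\label{lem:mehler}
For $m\le M$, we have $\pi_m=e^{-mT/2}e^{-T\cK/2}\,\Pi_m$.
\end{lemma}

\begin{proof}
Under Haar measure, the joint moments of degree at most $N$ of the $\Tr U^j$, $j\geq1$, and their conjugates are those of independent centred complex Gaussians of variance $j$ \cite{DS94,DE01}. Thus the Haar and Gaussian inner products agree on polynomials of degree at most $M$, and evaluation on $\U(N)$ is injective there.

Polynomials of degree at most $m$ lie in the span of the $\chi_\lambda$ with $\sum|\lambda_i|\le m$. The dimension of either space is the number of pairs of partitions of total size at most $m$, so the spaces coincide. It follows that the $\chi_\lambda$ with $\sum|\lambda_i|=m$ form an orthonormal basis of the eigenspace $\{\mathcal N=m\}$ of the Ornstein--Uhlenbeck operator $\mathcal N$. These are exactly the weights occurring in $\pi_m$.

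Hence $\sum\chi_\lambda(I)\chi_\lambda$, over these weights, is the reproducing kernel of that eigenspace at the point $x_j\equiv1$. By Mehler's formula it equals $\Pi_m$. Now apply $e^{T\Delta/2N}$, which preserves the eigenspace.
\end{proof}

Define $f_n=f_n(T)$ by
\[
\sum_{n\ge1}q^nf_n=N^{-2}\log\sum_{m\ge0}q^me^{-T\cK/2}\,\Pi_m .
\]
Then $f_n$ is symmetric, has real coefficients and degree at most $n$, and $f_1=x_1+x_{-1}$.

\begin{lemma}\label{lem:formal}
If $0<\epsilon\le1/100$, $n\le\epsilon N$ and $b\geq0$, then $|f_n|\le\bigl(C\epsilon^{-3}e^{b+5\epsilon T}\bigr)^n$ on $\Dk_b$.
\end{lemma}

\begin{proof}
Let $v_j=\epsilon j^{-2}+N^{-1}$ and $w_j=2^{|j|}v_j$. We use the norm $\|\sum c_\alpha x^\alpha\|_w=\sum|c_\alpha|w^\alpha$. For $|j|\le\epsilon N$,
\[
\sum_{a+b=j,\ ab>0}v_av_b\le7\epsilon^2j^{-2}+4\epsilon N^{-1}+|j|N^{-2}\le7\epsilon v_j .
\]
For $|l|\le|j|$ and $j+l\neq0$, we claim that
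\[
\frac{w_{j+l}}{w_jw_l}\le\frac1{v_l}\le\min(N,l^2/\epsilon).
\]
If $jl>0$, this follows from $v_{j+l}\le v_j$. If $jl<0$, the powers of $2$ contribute $4^{-|l|}$, while $v_{j+l}/v_j\le(1+|l|)^2\le4^{|l|}$.

Thus, on polynomials of degree at most $n\le\epsilon N$, the operator $\cK$ has norm at most $7\epsilon n+n^2/N\le8\epsilon n$. The definition of $f_n$ gives
\[
-2\partial_Tf_n=\cK f_n+\sum_{a+b=n}\ \sum_{j+l\ne0}jl\,x_{j+l}\,\partial_jf_a\,\partial_lf_b .
\]
Hence the upper derivative of $\|f_n\|_w$ in $T$ is at most
\[
4\epsilon n\|f_n\|_w+\frac1{2\epsilon}\sum_{a+b=n}ab\min(a,b)^2\|f_a\|_w\|f_b\|_w .
\]
Since $\sum_{a+b=n}(ab)^{-4}\min(a,b)^2\le54n^{-4}$, the functions $y_n=\frac{\epsilon^2}{27}n^{-5}B^ne^{5\epsilon nT}$ form a supersolution for every $B>0$. By \eqref{eq:mehler} we have $\|f_n(0)\|_w\le C^n$, so we may take $B=C\epsilon^{-2}$. Induction on $n$ gives $\|f_n\|_w\le y_n$. Finally, $|x_j|/w_j\le(2e^b/\epsilon)^{|j|}$ on $\Dk_b$.
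\end{proof}

\subsection{Exponentiation}

From now on $F$, without superscript, is associated with $f=\sum_{n\le M}e^{-nT/2}f_n$. Lemma~\ref{lem:formal} with $\epsilon=1/100$ gives, for $N\ge100$,
\begin{equation}\label{eq:Fsize}
f=e^{-T/2}(x_1+x_{-1})+O(e^{-9T/10})\quad\text{on }\Dk_{10}.
\end{equation}

\begin{theorem}\label{thm:hk}
Write $Q_0=e^{F}(1+\varepsilon)$. For every $N\geq1$ and every $Z$ with spectrum in $\An_5$, we have $|\varepsilon(Z)|\le e^{-cTN}$.
\end{theorem}

\begin{proof}
By continuity we may assume that the eigenvalues $z_1,\dots,z_N$ of $Z$ are distinct. Let $\zeta$ be a complex variable with $|\zeta|\le e^{T/8}$, and write $\equiv$ for congruence modulo $\zeta^{M+1}$. Put $f^\zeta=\sum_{n\le M}\zeta^ne^{-nT/2}f_n$. By Lemmas~\ref{lem:mehler} and~\ref{lem:formal},
\[
e^{F^\zeta}\equiv\sum_m\zeta^m\pi_m,\qquad |f^\zeta|\le e^{-T/8}\ \text{ on }\Dk_{T/8}.
\]
Fix $v$ with $|v|=1$ and set
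\[
\omega=v\,(\det Z)^{-1}\exp\bigl(T\,\cD F^\zeta(Z)/N\bigr).
\]
This is holomorphic in $\zeta$, and $|\omega|^{\pm1}\le C^N$ by \eqref{eq:taylor}. It is kept unchanged when $Z$ is replaced by another matrix $Z'$ below.

\emph{Step 1: a determinant.} Put $h_i=\lambda_i+N-i$, $J=\{0,\dots,N-1\}$, $\bar h=(N-1)/2$ and $h_*=N-i_0$. Define
\[
\nu(\lambda)=\sum_i|h_i-\bar h|-\sum_{j\in J}|j-\bar h|,\qquad \kappa(\lambda)=\#\{i:h_i>h_*\}-(i_0-1),
\]
\[
\mathsf D(Z')=\sum_{\lambda:\ h_*\in\{h_i\}}\zeta^{\nu(\lambda)}\omega^{\kappa(\lambda)}d_\lambda e^{-\frac T{2N}C_2(\lambda)}\chi_\lambda(Z').
\]
The integer $\nu(\lambda)$ is positive unless $\lambda=0$. The terms with $\kappa=0$ are those with $k(\lambda)=0$. So, at $\zeta=1$, the average of $\mathsf D(Z)$ over $v$ is $Q_0(Z)$.

Let $L_j$, $j\in J$, be the Lagrange polynomials for the nodes $J$, and let
\[
w(h)=\zeta^{|h-\bar h|-\bar h}\,\omega^{\mathbf 1_{h>h_*}}\,e^{-\frac T{2N}(h-\bar h)^2}.
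\]
Set $\psi_{h_*}(z)=z^{h_*}$ and, for the other $j\in J$,
\[
\psi_j(z)=z^j+\sum_{h\in\Z\setminus J}L_j(h)\frac{w(h)}{w(j)}z^h .
\]
With the $h_i$ listed in increasing order, Weyl's formula reads $d_\lambda=\det[L_j(h_i)]$. The Cauchy--Binet formula then gives
\begin{equation}\label{eq:det}
\mathsf D(Z')=\det[\psi_j(z'_i)]\big/\det[(z'_i)^j].
\end{equation}
The choice of $\psi_{h_*}$ kills the minors with $h_*\notin\{h_i\}$ and leaves the others unchanged.

If $h$ is at distance $a\geq1$ from $J$, then $|L_j(h)|\le\frac{(N-1+a)!}{a!\,j!\,(N-1-j)!}\le3^{N+a}$. Moreover $|h-\bar h|-|j-\bar h|\ge a$ and $|h-\bar h|+|j-\bar h|\geq N/2$, so $|w(h)/w(j)|\le C^Ne^{-Ta/8}$. Hence $\psi_j$ is holomorphic in $\zeta$, and $|\psi_j|\le C^N$ on $\An_6$.

Let $\chi(z)=\prod_i(z-z_i)$. If $g$ is holomorphic on $\An_6$, its interpolation polynomial at $z_1,\dots,z_N$ is
\[
\frac1{2\pi i}\oint_{\partial\An_6}\frac{\chi(u)-\chi(z)}{(u-z)\chi(u)}\,g(u)\,du .
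\]
Its coefficients are therefore bounded by $C^N\sup_{\An_6}|g|$. Let $\sum_{l\in J}\mathsf P_{jl}z^l$ interpolate $\psi_j$. Then $\mathsf D(Z)=\det\mathsf P$ and $|\mathsf P_{jl}|\le C^N$. In particular $|\mathsf D(Z)|\le C^{N^2}$.

\emph{Step 2: an approximation.} Define
\[
\mathsf A(Z')=\sum_{k^2\le M}\zeta^{k^2}e^{-Tk^2/2}(\omega\det Z')^k\exp F^\zeta(e^{-Tk/N}Z').
\]
We claim that $\mathsf D\equiv\mathsf A$. Omitting $j\in J$ from $\{h_i\}$ costs at least $1+\min(j,N-1-j)$ in $\nu$. So if $\nu(\lambda)\le M$, at most $M$ sites of $J$ are omitted, and none of them lies in $[M,N-1-M]$. It follows that $\lambda_i$ equals a constant $k$, with $|k|\le M$, for $2M<i\le N-2M$. The same conclusion holds if $\cE(\lambda)\le M$.

In either case $h_*\in\{h_i\}$ and $\kappa(\lambda)=k=k(\lambda)$. The two summands in
\[
h_i-\bar h=(\lambda_i-k)+\bigl(k+\tfrac{N+1}2-i\bigr)
\]
never have opposite signs, and summing absolute values gives $\nu(\lambda)=m(\lambda)+k^2$. The claim now follows as in \eqref{eq:sector}.

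By \eqref{eq:taylor} and the choice of $\omega$, the $k$-th term of $\mathsf A(Z)e^{-F^\zeta(Z)}$ is $v^k$ times a number which is independent of $v$ and bounded by $e^{-Tk^2/4}$. For $k=0$ this number is $1$. Thus
\begin{equation}\label{eq:A}
|\mathsf A(Z)e^{-F^\zeta(Z)}-1|\le\tfrac12 ,
\end{equation}
and the average of $\mathsf A(Z)$ over $v$ is $e^{F^\zeta(Z)}$.

The function $\mathsf A$ depends on $Z'$ only through $x(Z')$ and $\det Z'$. For $u,z\in\An_6$, let $\mathsf A(u\to z)$ be its value when these are replaced by $x_j(Z)+(z^j-u^j)/N$ and $(z/u)\det Z$. By \eqref{eq:cauchy}, this replacement multiplies the $k$-th term by at most $e^NC^{|k|}$. Hence $|\mathsf A(u\to z)/\mathsf A(Z)|\le C^N$.

\emph{Step 3: $\mathsf D(Z)$ does not vanish.} Let $\ell_i$ be the Lagrange polynomials for the nodes $z_i$. For $l,j\in J$, let $\mathsf R_{lj}$ be the coefficient of $z^j$ in the Laurent series of
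\begin{equation}\label{eq:inverse}
\sum_i\ell_i(z)\,z_i^l\,\frac{\mathsf A(z_i\to z)}{\mathsf A(Z)} .
\end{equation}
For $|z|=1$, this is the value at $z$ of the interpolation polynomial of $u\mapsto u^l\mathsf A(u\to z)/\mathsf A(Z)$. So $|\mathsf R_{lj}|\le C^N$, and $\mathsf R$ is holomorphic in $\zeta$.

At $\zeta=0$ we have $\mathsf P=I$. For $\zeta$ near $0$, replace $\mathsf A$ by $\mathsf D$ in \eqref{eq:inverse}. By \eqref{eq:det} and Cramer's rule, the result is the linear combination of the $\psi_j$ which agrees with $z^l$ at the nodes, namely $\sum_j(\mathsf P^{-1})_{lj}\psi_j$. Its coefficient of $z^j$, for $j\in J$, is $(\mathsf P^{-1})_{lj}$. Therefore $\mathsf R\mathsf P\equiv I$.

The entries of $\mathsf R\mathsf P-I$ are bounded by $C^N$ for $|\zeta|\le e^{T/8}$, and they vanish to order $M+1>N/100$. By Schwarz's lemma, for $|\zeta|\le e^{T/16}$ they are at most $C^Ne^{-TN/1600}<1/N$. Hence $\mathsf D(Z)\ne0$ on this disc.

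\emph{Step 4: conclusion.} On the disc $|\zeta|\le e^{T/16}$, the function $\log(\mathsf D(Z)/\mathsf A(Z))$ is holomorphic and vanishes to order $M+1$ at $0$. Its real part is at most $CN^2$, by Step 1 and \eqref{eq:A}. The Borel--Carath\'eodory inequality and Schwarz's lemma bound its modulus at $\zeta=1$ by $CN^2(2e^{-T/16})^{M+1}\le e^{-cTN}$. Averaging over $v$ and using \eqref{eq:A} proves the theorem.
\end{proof}

\subsection{Estimates near the unitary group}

\begin{lemma}\label{lem:real}
Let $\vartheta=CT^4e^{-T/2}$. If $N\ge2T$, then $|\log Q-F|\le\vartheta$ on $\U(N)$. For every $N$, the Hessian of $\log Q(U_p)$, as a function of the four edge variables of $p$, has norm at most $\vartheta N$.
\end{lemma}

\begin{proof}
Let $Z$ be within Hilbert--Schmidt distance $\frac12N^{-1/2}$ of a unitary matrix $U$. Then $Z-U$ has trace norm at most $\frac12$. Hence $\frac12\le|\det Z|\le2$ and $|\tr Z^j-\tr U^j|\le|j|2^{|j|+1}/N$.

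Suppose $N\ge2T$. Since $f$ is real and symmetric, $\cD F(U)$ is purely imaginary. By \eqref{eq:Fsize} and \eqref{eq:cauchy}, $|\re\cD F(Z)|\le Ce^{-T/2}N$. For $1\le|k|\le N/2T$, Theorem~\ref{thm:hk}, \eqref{eq:sector} and \eqref{eq:taylor} give $|Q_k(Z)e^{-F(Z)}|\le e^{-Tk^2/2+Ck^2}$. For $|k|>N/2T$, which forces $|k|\ge2$, the bound \eqref{eq:crude} gives $e^{-Tk^2/4+Ck^2}$. Therefore
\[
|Q(Z)e^{-F(Z)}-1|\le CT^4e^{-T/2}.
\]
If $N<2T$, the same holds with $F$ replaced by $0$, by \eqref{eq:smallN}.

Now move the four edge variables along a unit-speed geodesic $U_ee^{tX_e}$. The last bound applies to $Z=U_p(t)$ for complex $|t|\le N^{-1/2}/10$. By Cauchy's estimate, the second derivative of $\log(Qe^{-F})$ at $t=0$ is at most $CT^4e^{-T/2}N$. The first two derivatives of $\tr U_p(t)^j$ are bounded by $2|j|N^{-1/2}$ and $4j^2/N$. So the second derivative of $F$ is at most $Ce^{-T/2}N$, by \eqref{eq:cauchy}.
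\end{proof}

\section{Complex Haar integrals}\label{sec:tube}

Let
\[
\Omega_\rho=\{Z\in\SL_N(\C):\|Z\|\,\|Z^{-1}\|\le e^\rho\},\qquad\Omega=\Omega_1 .
\]
Elements of $\Omega$ satisfy $\|Z^{\pm1}\|\le e$. Let $(X_a)$ be an orthonormal basis of $\mathfrak{su}(N)$. For holomorphic $u$ and $X\in\mathfrak{sl}_N(\C)$, write $\partial_Xu(Z)=\frac d{dt}u(Ze^{tX})|_{t=0}$ and $\nabla u=\sum_a(\partial_{X_a}u)X_a$. In this section $\Delta=\sum_a\partial_{X_a}^2$. It commutes with left and right translations by $\SL_N(\C)$.

\begin{theorem}\label{thm:tube}
Let $E$ be a finite set, and let $S$ and $\phi$ be holomorphic near $\Omega^E$. Assume that $\|\nabla_eS\|\le N/5$ on $\Omega^E$ for every $e\in E$. Then
\[
\int_{\SU(N)^E}e^S\ne0,\qquad\Bigl|\int_{\SU(N)^E}\phi\,e^S\Bigr|\le\Bigl|\int_{\SU(N)^E}e^S\Bigr|\ \sup_{\Omega^E}|\phi| .
\]
\end{theorem}

We may assume $N\ge2$. We first treat a single variable, with the operator $\cL=\Delta+\partial_{\nabla S}$.

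\subsection{A maximum principle}

\begin{lemma}\label{lem:max}
Let $u$ be holomorphic near $\Omega$ and non-constant on $\Omega$. At any point where $\re u$ attains its maximum over $\Omega$, we have $\re\cL u<0$.
\end{lemma}

\begin{proof}
Let $\mathfrak m(\rho)=\max_{\Omega_\rho}\re u$. The maximum over $\Omega$ is attained only on the boundary, so $\mathfrak m(0)<\mathfrak m(1)$. Apply the three-lines inequality to $w\mapsto\re u(Ve^{wY}V')$, where $V,V'\in\SU(N)$ and $Y$ is real diagonal with $e^Y\in\Omega$. This gives
\begin{equation}\label{eq:convex}
\mathfrak m(1-t)\le\mathfrak m(1)-t\,(\mathfrak m(1)-\mathfrak m(0)),\qquad0\le t\le1 .
\end{equation}
The hypotheses are invariant under left and right translations by $\SU(N)$. We may thus assume that the maximum is attained at $P=\operatorname{diag}(e^{y_i})$, with $y_1\ge\dots\ge y_N$ and $y_1-y_N=1$.

Choose the basis made of diagonal matrices and of the matrices $(E_{ij}-E_{ji})/\sqrt2$ and $i(E_{ij}+E_{ji})/\sqrt2$, $i<j$. For a basis element $X$, define $A\in\mathfrak{su}(N)$ by $A_{ij}=X_{ij}/(2\cosh\frac{y_i-y_j}2)$. Put $A_\pm=P^{\pm1/2}AP^{\mp1/2}$, so that $A_-+A_+=X$. Then
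\[
e^{tA}Pe^{tA}=P^{1/2}\exp\bigl(tX+\tfrac{t^2}2[A_-,A_+]+O(t^3)\bigr)P^{1/2}.
\]
The commutator vanishes if $X$ is diagonal. For each of the two basis elements attached to $i<j$, direct computation gives
\[
[A_-,A_+]=\tfrac12\tanh\tfrac{y_i-y_j}2\,(E_{ii}-E_{jj}).
\]
Summing over the basis, we obtain
\[
\Delta u(P)=\sum_a\frac{d^2}{dt^2}u(e^{tA_a}Pe^{tA_a})\Big|_{t=0}-\partial_Hu(P),\qquad H=\operatorname{diag}\Bigl(\sum_j\tanh\frac{y_i-y_j}2\Bigr)_i .
\]
The curves $e^{tA_a}Pe^{tA_a}$ stay in $\Omega$, so each second derivative has non-positive real part. With $B=\nabla S(P)$, it follows that
\[
\re\cL u(P)\le\frac d{dt}\re u(Pe^{-tH}e^{tB})\Big|_{t=0}.
\]
Since $\tanh$ is subadditive on $[0,\infty)$, we have $H_{11}-H_{NN}\ge N\tanh\frac12$. Equal $y_i$ give equal $H_{ii}$. Hence, for small $t>0$,
\[
Pe^{-tH}e^{tB}\in\Omega_{1-\gamma t},\qquad\gamma=N\bigl(\tanh\tfrac12-\tfrac25\bigr)>0 .
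\]
By \eqref{eq:convex}, the derivative is at most $-\gamma(\mathfrak m(1)-\mathfrak m(0))<0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tube}}

Suppose first that $|E|=1$. Choose $\rho>1$ such that $S$ and $\phi$ are holomorphic near $\Omega_\rho$. Let $\mathcal H$ be the Hilbert space of holomorphic functions on the interior of $\Omega_\rho$ which are square integrable for the Haar measure of $\SL_N(\C)$.

The group $\SU(N)\times\SU(N)$ acts unitarily on $\mathcal H$, and restriction to $\SU(N)$ is injective. So $\mathcal H$ is the orthogonal sum of the spaces of matrix coefficients of the irreducible representations. On each of these spaces, $\Delta$ is a non-positive scalar and the $\partial_{X_a}$ are skew-adjoint. Thus $\Delta$ is self-adjoint with compact resolvent, and $\sum_a\|\partial_{X_a}u\|^2=\langle-\Delta u,u\rangle$.

The functions $\partial_{X_a}S$ are bounded multipliers of $\mathcal H$. Therefore $\cL:\operatorname{Dom}\Delta\to\mathcal H$ is a compact perturbation of the isomorphism $\Delta-1$, and is Fredholm of index zero. By Lemma~\ref{lem:max}, its kernel consists of the constants, and its range does not contain $1$. Consequently
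\[
\phi=a+\cL u\qquad\text{for some }a\in\C,\ u\in\operatorname{Dom}\Delta .
\]
Choose $\alpha$ with $|\alpha|=1$ and $\alpha a=-|a|$. At a maximum of $\re(\alpha u)$ over $\Omega$, Lemma~\ref{lem:max} gives $\re\alpha(\phi-a)\le0$. Hence $|a|\le\sup_\Omega|\phi|$.

Integration by parts on $\SU(N)$ gives $\int(\cL u)e^S=0$, so $\int\phi e^S=a\int e^S$. The choice $\phi=e^{-S}$ shows that $\int e^S\ne0$. This proves the case $|E|=1$.

For general $E$ we use induction. Single out a variable $Z_1\in\Omega$ and integrate over the others. The integral of $e^S$ does not vanish for $Z_1\in\Omega$, hence not on $\Omega_\rho$ for some $\rho>1$. This set is simply connected, so the integral equals $e^{S_1(Z_1)}$ with $S_1$ holomorphic. Now $\nabla S_1$ is the normalized integral of $\nabla_1S$. The induction hypothesis, applied to the functions $\langle\xi,(\nabla_1S)\xi'\rangle$ with unit vectors $\xi,\xi'$, gives $\|\nabla S_1\|\le N/5$ on $\Omega$. The normalized integral of $\phi$ is holomorphic in $Z_1$ and bounded on $\Omega$ by $\sup|\phi|$. The one-variable case finishes the proof. \qed

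\section{A strong-coupling expansion uniform in \texorpdfstring{$N$}{N}}\label{sec:exp}

\subsection{Admissible families}

Let $(f^s)_{|s|\le R}$ be symmetric polynomials of bounded degree, holomorphic in $s$, such that
\begin{equation}\label{eq:fs}
f^0=0,\qquad|f^s|\le\eta\ \text{ on }\Dk_{10}.
\end{equation}
We give each plaquette its own parameter $s_p$, and assume that the vector $(s_p)$ has finite support $X$ and satisfies
\begin{equation}\label{eq:domain}
\sum_{p\ni e}|s_p|\le R\quad\text{for every edge }e .
\end{equation}
For $t\in\C^X$, put
\[
S_t=\sum_{p\in X}\bigl(F^{s_p}+N^{-1}t_p\,\cD F^{s_p}\bigr)(Z_p),\qquad\Xi_s(t)=\int_{\SU(N)^E}e^{S_t},
\]
where $E$ is any finite set containing the edges of $X$.

\begin{lemma}\label{lem:twist}
There are absolute constants $\eta_0$ and $C_1$ such that, if $\eta\le\eta_0$ and $|t_p|\le13N$ for all $p$, then $S_t$ satisfies the hypothesis of Theorem~\ref{thm:tube}, and
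\[
|\Xi_s(t)|\le|\Xi_s(0)|\exp\Bigl(C_1\eta\sum_p|t_p|^2\Bigr).
\]
\end{lemma}

\begin{proof}
Schwarz's lemma gives $|f^s|\le\eta|s|/R$ on $\Dk_{10}$. On $\Omega^E$ we have $\|Z_p^{\pm1}\|\le e^4$ and $\|\nabla_e\Tr Z_p^j\|\le2|j|e^{4|j|}$. By \eqref{eq:cauchy} and \eqref{eq:domain}, $\|\nabla_eS_t\|\le C\eta N\le N/5$ on the larger polydisc $|t_p|\le26N$.

By Theorem~\ref{thm:tube}, $h=\log\Xi_s$ is holomorphic on this polydisc. Moreover $|\partial_ph|\le C\eta N$, because $\partial_ph$ is the normalized integral of $N^{-1}\cD F^{s_p}(Z_p)$. Cauchy's estimate, in a direction whose coordinates all have modulus one, gives $\sum_{p'}|\partial_{p'}\partial_ph|\le C\eta$ when all $|t_p|\le13N$. So the Hessian of $h$ has norm at most $C\eta$ on $\ell^2$.

Finally, complex conjugation of all edge variables preserves Haar measure and $F^{s_p}$, and changes the sign of $\cD F^{s_p}$. Thus $\partial_ph(0)=0$, and Taylor's formula concludes.
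\end{proof}

\begin{definition}\label{def:adm}
A family $(Q^s)_{|s|\le R}$ of continuous central functions on $\U(N)$, holomorphic in $s$ and with $Q^0=1$, is \emph{admissible} with constant $C_2$ if the following holds for some $(f^s)$ satisfying \eqref{eq:fs} with $\eta\le\eta_0$. For each $s$ and each $\theta\in[-4\pi,4\pi]$,
\[
Q^s(e^{i\theta/N}V)=\sum_k g_k(V)\exp\bigl(F^s(V)+N^{-1}t_k\,\cD F^s(V)\bigr),\qquad V\in\SU(N),
\]
where $|t_k|\le13N$, the $g_k$ are holomorphic on $\SL_N(\C)$, and
\[
\sum_ke^{C_1\eta|t_k|^2}\sup_{\|Z^{\pm1}\|\le e^4}|g_k(Z)|\le C_2 .
\]
\end{definition}

The Wilson family $\exp(sN(\Tr U+\Tr U^{-1}))$ is admissible with absolute constants $R$ and $C_2$. Indeed, take $f^s=s(x_1+x_{-1})$ and a single term with $t_0=i\theta$, and apply \eqref{eq:taylor}.

\begin{proposition}\label{prop:adm}
Let $R=T^{-5}e^{T/2}$. For every $N$ there is an admissible family with $Q^1=Q$ and an absolute constant $C_2$. If $K=\lfloor N/2T\rfloor\geq1$, it satisfies
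\begin{equation}\label{eq:jet}
Q^s(U)=\sum_{k\in\Z,\ m\ge0}s^{k^2+m}e^{-Tk^2/2}(\det U)^k\,\pi_m(e^{-Tk/N}U)\mod s^K .
\end{equation}
\end{proposition}

\begin{proof}
If $N<2T$, take $Q^s=1+s(Q-1)$ and $f^s=0$, and use \eqref{eq:smallN}.

Let $N\geq2T$ and put $f^s=\sum_{n\le M}s^{\min(n,K)}e^{-nT/2}f_n$. For $n\le N/T$, Lemma~\ref{lem:formal} with $\epsilon=1/T$ bounds the $n$-th term on $\Dk_{10}$ by $(CT^{-2})^n$. For $n>N/T$ we have $K\le n/2$, and $\epsilon=1/100$ gives the bound $(Ce^{-T/5})^n$. So \eqref{eq:fs} holds with $\eta=CT^{-2}$. Define
\[
Q^s(U)=\sum_{|k|\le K}s^{k^2}e^{-Tk^2/2}(\det U)^k\bigl[e^{F^s}(1+s^K\varepsilon)\bigr](e^{-Tk/N}U)+s^K\sum_{|k|>K}Q_k(U).
\]
Then $Q^0=1$, $Q^1=Q$ by \eqref{eq:sector}, and \eqref{eq:jet} holds by Lemma~\ref{lem:mehler}.

Substitute $U=e^{i\theta/N}Z$ with $Z\in\SL_N(\C)$ and $\|Z^{\pm1}\|\le e^4$, so that $|\det U|=1$. For $|k|\le K$, take $t_k=i\theta-Tk$. Then $|t_k|\le N$ and $\eta|t_k|^2\le C(1+k^2)$. By Theorem~\ref{thm:hk}, $|s^K\varepsilon|\le e^{N/4-cTN}\le1$. So \eqref{eq:taylor} gives $|g_k|\le CT^{-5k^2}e^{Ck^2}$.

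For $|k|>K$, take $t_k=0$. Here $N<2T|k|$ and $K\le|k|-1\le k^2/4$. By \eqref{eq:crude},
\[
|g_k|\le R^K\,e^{-Tk^2/4+Ce^{-T/4}N^2}\,e^{\eta N^2}\le e^{-Tk^2/8+Ck^2}.
\]
The sum in Definition~\ref{def:adm} is therefore bounded by an absolute constant.
\end{proof}

\subsection{The polymer expansion}

For a polynomial $\phi$ in the entries of the matrices $U_e^{\pm1}$, $e\in B$, let $\|\phi\|$ be its supremum over complex matrices with $\|Z_e^{\pm1}\|\le e$. In particular $\|W_L\|\le e^{|L|}$.

\begin{theorem}\label{thm:analytic}
Let $(Q^s)$ be admissible with an absolute constant $C_2$, and let $R_1=R/(Cd)$ with $C$ large enough. If $\Lambda$ is finite and $|s_p|\le R_1$ for all $p\in P(\Lambda)$, then $\int\prod_pQ^{s_p}(U_p)\,dU\ne0$, and the normalized expectation satisfies
\[
|\langle\phi\rangle^s_\Lambda|\le3^{|B|}\|\phi\| .
\]
\end{theorem}

\begin{proof}
\emph{Step 1: an extensive bound.} On the domain \eqref{eq:domain}, define the holomorphic function
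\[
G_\phi(s)=\frac1{\Xi_s(0)}\int\phi\prod_pQ^{s_p}(U_p)\,dU .
\]
Write $U_e=e^{i\theta_e/N}V_e$, with $\theta_e$ uniform in $[-\pi,\pi]$ and $V_e$ Haar distributed in $\SU(N)$. Fix $\theta$ and expand each plaquette of the support $X$ as in Definition~\ref{def:adm}. Apply Theorem~\ref{thm:tube} to each term, with the observable $\phi\prod_pg_{k_p}$, and then Lemma~\ref{lem:twist}. This gives
\[
|G_\phi(s)|\le C_2^{|X|}\|\phi\| .
\]

\emph{Step 2: activities.} Let $\rho_\phi(X)$ be the sum of those monomials in the Taylor series of $G_\phi$ which involve exactly the variables $s_p$, $p\in X$. Put
\[
\delta_X(p)=\max_{e\in p}\deg_X(e)\le2d,
\]
where $\deg_X(e)$ counts the plaquettes of $X$ containing $e$. The polydisc in $\C^X$ with radii $R/\delta_X(p)$ lies in \eqref{eq:domain}. So, for $|s_p|\le R_1$, Cauchy's estimates give
\begin{equation}\label{eq:activity}
|\rho_\phi(X)|\le\|\phi\|\,\mathsf w(X),\qquad\mathsf w(X)=\prod_{p\in X}\frac{2C_2R_1\,\delta_X(p)}R .
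\end{equation}
Both the numerator and the denominator of $G_\phi$ factorize over edge-disjoint parts. Hence $\rho_\phi(X)=\rho_\phi(X')\prod_i\rho_1(X_i)$, where $X'$ is the union of the components of $X$ that contain an edge of $B$, and the $X_i$ are the other components.

\emph{Step 3: counting.} For every edge $e_0$, we claim that
\begin{equation}\label{eq:count}
\sum_X\prod_{p\in X}\delta_X(p)\le(Cd)^n ,
\end{equation}
where $X$ runs over the connected sets of $n$ plaquettes having $e_0$ as an edge. Attach each $p\in X$ to one of its edges of maximal degree, and let $j_e$ plaquettes be attached to $e$. Since $\sum_e\deg_X(e)=4n$,
\[
\prod_p\delta_X(p)=\prod_e\deg_X(e)^{j_e}\le e^{4n}\prod_ej_e!\,.
\]
The attachments form a forest in the plaquette--edge incidence graph of $X$. Extend it to a spanning tree rooted at $e_0$. If $e$ has $c_e$ children, then $j_e\le c_e+1$ and $\sum c_e=n$, so $\prod j_e!\le2^n\prod c_e!$. The product $\prod c_e!$ is at most the number of plane orderings of the tree.

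The left side of \eqref{eq:count} is therefore at most $(2e^4)^n$ times the number of plane trees with at most $4n+1$ vertices, labelled alternately by incident edges and plaquettes, with root $e_0$ and $n$ plaquettes. There are at most $C^n$ shapes and $(2d)^n4^{3n}$ labellings. This proves \eqref{eq:count}. For a suitable constant in $R_1$, it follows that
\begin{equation}\label{eq:KP}
\sum_{X\text{ connected},\ e_0\in E(X)}16^{|X|}\,\mathsf w(X)\le\tfrac12 ,
\end{equation}
where $E(X)$ is the edge set of $X$.

\emph{Step 4: induction.} For $E'\subset E(\Lambda)$, let $G[E']$ be the sum of $\rho_1(X)$ over all $X\subset P(\Lambda)$ with $E(X)\subset E'$. For $e\in E'$,
\[
G[E']=G[E'\setminus e]+\sum_{X\text{ connected},\ e\in E(X)\subset E'}\rho_1(X)\,G[E'\setminus E(X)] .
\]
By \eqref{eq:KP} and induction on $|E'|$, we get $G[E']\ne0$ and $|G[E'\setminus e]|\le2|G[E']|$. In particular $G_1=G[E(\Lambda)]\ne0$. Finally,
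\[
G_\phi=\sum_{X'}\rho_\phi(X')\,G[E(\Lambda)\setminus(B\cup E(X'))],
\]
where every component of $X'$ contains an edge of $B$. By \eqref{eq:activity} and \eqref{eq:KP}, $|G_\phi/G_1|\le\|\phi\|\,2^{|B|}(3/2)^{|B|}$.
\end{proof}

\subsection{Taylor coefficients and selection rules}

Set all $s_p$ equal to $s$, and write $\langle W_L\rangle^s_\Lambda=\sum_na_n(L)s^n$. By Theorem~\ref{thm:analytic},
\begin{equation}\label{eq:an}
|a_n(L)|\le(3e)^{|L|}R_1^{-n}.
\end{equation}

\begin{lemma}\label{lem:rules}
\begin{enumerate}
\item The coefficient $a_n(L)$ depends only on the plaquettes of $\Lambda$ reached from $L$ by chains of at most $n$ plaquettes.
\item If $n<\cA^\circ_\Lambda(L)$, then $a_n(L)=0$.
\item If $n<\cA_\Lambda(L)$, then $a_n(L)=0$ for the Wilson family, and for the heat-kernel family when $N\ge2T(n+|L|)$.
\item If $L$ and $L'$ are separated by a coordinate slab of width $r$, then $\langle W_LW_{L'}\rangle^s-\langle W_L\rangle^s\langle W_{L'}\rangle^s=O(s^{4r})$.
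\end{enumerate}
\end{lemma}

\begin{proof}
The coefficient of a monomial in the variables $s_p$, with support $X$, can be computed after setting $s_p=0$ for $p\notin X$. That is, we may delete all plaquettes outside $X$.

(1) A component of $X$ without an edge of $L$ cancels between numerator and denominator. So only monomials all of whose components meet $L$ occur.

(2) Multiply each $U_e$ by a phase $z_e$, with $z_p=1$ for all $p\in X$. The weight is unchanged, and $W_L$ is multiplied by $z^{j_L}$. The expectation therefore vanishes unless $j_L$ is an integer combination of the $\partial p$, $p\in X$.

(3) It suffices to treat the coefficients of order at most $n$ of the numerator. Decompose them into terms homogeneous in each $U_p$, and average over phases. In the Wilson case the degrees $c_p$ satisfy $\sum|c_p|\le n$, and a non-zero term needs $\partial c+j_L=0$.

In the heat-kernel case $K>n$, so \eqref{eq:jet} applies. The degrees are $Nk_p+c_p$ with $\sum|c_p|\le n$, and a non-zero term needs $N\partial k+\partial c+j_L=0$. Since $N>n+|L|$, this forces
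\begin{equation}\label{eq:split}
\partial k=0,\qquad\partial c+j_L=0 .
\end{equation}
In both cases $-c$ is a filling, so $n\ge\cA_\Lambda(L)$.

(4) If $|X|<4r$, one of the $r$ unit slabs is crossed by at most three plaquettes of $X$. The edges crossing this slab are the vertices of a copy of $\Z^{d-1}$, in which these plaquettes form a forest. Integrating over a leaf replaces its plaquette weight by a constant. After the forest has been removed in this way, the two sides of the slab are independent, and the covariance vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wilson}]
Apply Theorem~\ref{thm:analytic} to the Wilson family. By Lemma~\ref{lem:rules}(3), $\langle W_L\rangle^s$ vanishes at $s=0$ to order at least $\cA_\Lambda(L)$. Schwarz's lemma gives the bound.
\end{proof}

\section{The master field: construction and area law}\label{sec:master}

Until Subsection~\ref{sec:highd} we assume $\sigma>0$ and use the family of Proposition~\ref{prop:adm}. For $C_0$ large, $R_1\ge4e^{\sigma}$, and $d\vartheta$ is smaller than any prescribed absolute constant.

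\subsection{Uniqueness and concentration}

\begin{lemma}\label{lem:poincare}
Let $\psi$ be a smooth real function on $\U(N)^n$ whose Hessian has norm at most $N/4$. The probability measure proportional to $e^\psi dU$ satisfies $\operatorname{Var}(h)\le C^nN^{-1}\,\mathbb E|\nabla h|^2$.
\end{lemma}

\begin{proof}
The map $(\theta,V)\mapsto e^{i\theta/N}V$ is a local isometry from $\R\times\SU(N)$, with metric $N^{-1}d\theta^2+|dV|^2$, onto $\U(N)$. The Ricci curvature of $\SU(N)$ is $N/2$, and $\theta^2/4$ has Hessian $N/2$ in the remaining direction. By the Bakry--\'Emery criterion \cite{BGL14}, the weight $\exp(\psi-\sum_e\theta_e^2/4)$ has Poincar\'e constant at most $4/N$. The same holds for its image on $\U(N)^n$. The density of this image with respect to $e^\psi dU$ lies between $C^{-n}$ and $C^n$ after normalization, which proves the lemma.
\end{proof}

By Lemma~\ref{lem:real}, this applies to $\psi=\sum_p\log Q(U_p)$, either in all the variables of a finite $\Lambda$, or in one variable $U_e$ with the others frozen. Since $|\nabla\tr U_\ell|^2\le|\ell|^2/N$, the first case gives
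\begin{equation}\label{eq:var}
\operatorname{Var}_{\mu_{\Lambda,N}}(\tr U_\ell)=O_{\Lambda,\ell}(N^{-2}).
\end{equation}

In the second case, let $h$ be a smooth $1$-Lipschitz function of $U_e$. The derivative of its conditional expectation, along a unit tangent vector $\partial'$ at another edge $e'$, is the conditional covariance of $h$ and $\partial'\psi$. This vanishes unless $e$ and $e'$ share a plaquette. In that case $|\nabla_e\partial'\psi|\le\vartheta N$, so the covariance is at most $C\vartheta$. The Wasserstein influences on $e$ thus sum to at most $Cd\vartheta<1$. By Dobrushin's theorem \cite{Dob70}, the Gibbs measure is unique. Every limit point of $\mu_{\Lambda,N}$ is a Gibbs measure, so Theorem~\ref{thm:main}(1) follows.

\subsection{Extraction of the $1/N^2$ expansion}

The next lemma is a form of the polynomial method of \cite{CGTV}.

\begin{lemma}\label{lem:interp}
Let $D\geq1$ be an integer, and let $|a(N)|\le1$ for all $N\ge1$. Let $b$ be meromorphic near $\{|y|\le1/D\}$, with no pole except possibly at $0$. Assume that $|b|\le e^D$ on $|y|=1/D$, and that $b(1/N)=a(N)$ for $N\ge D$. Then $b(y)=\sum_{j\geq0}b_jy^j$ with $|b_j|\le12(128D^4)^j$, and for all $N\ge1$ and $n\ge0$,
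\[
\Bigl|a(N)-\sum_{j<n}b_jN^{-j}\Bigr|\le25\,(256D^4/N)^n .
\]
\end{lemma}

\begin{proof}
Since $b$ is bounded along $1/N$, it has no pole at $0$. Let $P$ be its Taylor polynomial of degree $2D$. Then $|b-P|\le1$ on $|y|\le1/(4D)$.

Let $\delta=1/(16D^2)$, and let $\|P\|$ be the supremum on $[0,\delta]$. Markov's inequality gives $\|P'\|\le128D^4\|P\|$. Every point of $[0,\delta]$ is within $\delta^2$ of a point $1/N\le\delta$, at which $|P|\le2$. Hence $\|P\|\le2+\frac12\|P\|$, so $\|P\|\le4$.

Iterating Markov's inequality gives $|P^{(j)}(0)|\le4(128D^4)^j$. Therefore $|b|\le4e+1\le12$ on $|y|\le1/(128D^4)$, which bounds the $b_j$. For $N\ge256D^4$, sum the tail of the series. For smaller $N$, bound $a(N)$ and the retained terms separately.
\end{proof}

\begin{lemma}\label{lem:rational}
Let $n'=n+|L|$ and $D=\lceil CTn'^2\rceil$, with $C$ large enough. The sequence $N\mapsto(3e)^{-|L|}R_1^n\,a_n(L)$ satisfies the hypotheses of Lemma~\ref{lem:interp}, with an even function $b$.
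\end{lemma}

\begin{proof}
The sequence is bounded by $1$, by \eqref{eq:an}. By Lemma~\ref{lem:rules}(1), we may assume that $\Lambda$ has at most $|L|(8d)^n\le e^{CTn'}$ plaquettes. Let $N\geq D$. By \eqref{eq:jet} and \eqref{eq:split}, for $i\le n$ the coefficient of $s^i$ in the numerator of $\langle W_L\rangle^s$ is
\[
I_i(L)=\sum\int W_L\prod_pe^{-Tk_p^2/2}\,\pi_{m_p}(e^{-Tk_p/N}U_p)\,dU .
\]
The sum is over $(k_p,m_p)$ with $\sum_p(k_p^2+m_p)=i$ and $\partial k=0$. The determinants have cancelled because $\partial k=0$.

By Lemma~\ref{lem:mehler}, the coefficients of $\pi_m$ in the variables $x_j$ are even functions of $N$, meromorphic in $1/N$ with a pole only at $0$. For complex $|N|\ge2$, their $\ell^1$ norm is at most $e^{Tm^2}(C|N|^2)^m$. Indeed, $\cK$ has $\ell^1$ norm at most $2m^2$ in degree at most $m$, and $\Pi_m$ is bounded by taking $q=|N|^{-2}$ in a majorant of \eqref{eq:mehler}.

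Next, consider the Haar integral of a product of normalized traces of words of total length $w$. For $N\ge w$ it is given by the Weingarten formula \cite{CS06}. It is a rational function of $N$ with no pole in $w\le|N|<\infty$, where it is bounded by $(w|N|)^{Cw}$. This function is even, since the powers of $N$ that occur are Euler characteristics of closed orientable surfaces, shifted by even integers \cite{MP19}. Here $w\le4i+|L|$.

The only other dependence on $N$ is through $e^{-Tk_p/N}$, and the set of fields $k$ is invariant under $k\mapsto-k$. So $I_i(L)$ extends to an even meromorphic function of $1/N$ on $|1/N|\le1/D$, with no pole except possibly at $0$. On $|N|=D$ it is bounded by $e^{CTn'i}D^{C(i+|L|)}$. The same holds for the denominator, whose constant term is $1$.

Finally, $a_n(L)$ is a sum of at most $2^n$ terms $\pm I_{i_0}(L)I_{i_1}(\varnothing)\cdots I_{i_r}(\varnothing)$ with $\sum i_j=n$. Since $R_1\le e^T$, we get $|b|\le e^{CTn'^2}D^{Cn'}$ on the circle. This is at most $e^D$ if the constant in $D$ is large.
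\end{proof}

We have $n'^{16g}\le(C(g+1))^{16g}2^{n'}$ and $R_1\ge4e^\sigma$. The two lemmas therefore give numbers $a_n^{(j)}(L)$ such that, for all $g\geq0$ and $N\geq1$,
\begin{equation}\label{eq:key}
|a_n^{(g)}(L)|+N^{2g}\Bigl|a_n(L)-\sum_{j<g}N^{-2j}a_n^{(j)}(L)\Bigr|\le C^{|L|}\,\Gamma_g\,2^{-n}e^{-\sigma n}.
\end{equation}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:area}]
For finite $\Lambda$, taking $s=1$ gives $\Phi_{\Lambda,N}(L)=\sum_na_n(L)$. By Lemma~\ref{lem:rules}(1), each $a_n(L)$ stabilizes as $\Lambda\uparrow\Z^d$. So this identity and \eqref{eq:key} also hold for $\Lambda=\Z^d$. Define
\[
\Phi^{(g)}_\Lambda(L)=\sum_na^{(g)}_n(L).
\]

If $n<\cA^\circ_\Lambda(L)$, then $a_n(L)=0$ for all $N$, so all $a_n^{(j)}(L)$ vanish. Summing \eqref{eq:key} proves Theorem~\ref{thm:main}(2), and its case $g=0$ is the first bound in \eqref{eq:area}. If $n<\cA_\Lambda(L)$, then $a_n(L)=0$ for all large $N$, so again all $a_n^{(j)}(L)$ vanish. This proves the second bound in \eqref{eq:area}.

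If $n<\dist(L,\Lambda^c)$, the coefficients for $\Lambda$ and $\Z^d$ agree, which proves Theorem~\ref{thm:main}(3). Factorization follows from \eqref{eq:var} for finite $\Lambda$, and then from (3) for $\Z^d$.

It remains to prove \eqref{eq:gap}. The Taylor coefficients of the covariance are $a_n(L\cup L')-\sum_ia_i(L)a_{n-i}(L')$. By Theorem~\ref{thm:analytic} they are bounded by $2(3e)^{|L|+|L'|}R_1^{-n}$. The proof of Lemma~\ref{lem:rational} applies to them, so they satisfy the analogue of \eqref{eq:key}. They vanish for $n<4r$ by Lemma~\ref{lem:rules}(4). Sum that estimate with $g=1$. The terms of order $N^0$ add up to zero by factorization, and \eqref{eq:gap} follows.
\end{proof}

\subsection{High dimension}\label{sec:highd}

\begin{proof}[Proof of Proposition~\ref{prop:range}]
If $\tau>2$, then $\sigma\to\infty$ as $d\to\infty$, and \eqref{eq:area} gives $|\Phi_{\Lambda,N}(\partial p)|\le Ce^{-\sigma}$.

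Let $\tau<2$. The estimates of Section~\ref{sec:hk} only require $T$ to be large. By Lemma~\ref{lem:real} and \eqref{eq:Fsize}, for $N\geq2T$ and $U\in\U(N)$,
\[
N^{-2}\log Q(U)=2e^{-T/2}\re\tr U+O(e^{-9T/10}+N^{-2}).
\]
Let $\psi=\sum_p\log Q(U_p)$. Relative entropy is non-negative, so $\int\psi\,d\mu_{\Lambda,N}\ge\log\int e^\psi dU$. Restrict the last integral to the set where $\|U_e-I\|\le\delta$ for all $e$, with $0<\delta<1$. There $\re\tr U_p\ge1-4\delta$, and this set has Haar measure at least $(c\delta)^{N^2|E(\Lambda)|}$ \cite{Sza98}. Since $|P(\Lambda)|\ge\frac{d-1}3|E(\Lambda)|$, we obtain
\[
\overline\Phi_{n,N}\ge1-4\delta-\frac{Ce^{T/2}}{d}\log\frac1{c\delta}-Ce^{-2T/5}-\frac{Ce^{T/2}}{N^2}.
\]
Let $N\to\infty$, then $d\to\infty$, then $\delta\to0$.
\end{proof}

\subsection{Concluding remarks}

The existence of the master field on $\Z^d$, $d\ge3$, at every coupling is not settled here. Proposition~\ref{prop:range} shows that below $T\sim2\log d$ the plaquette variables concentrate near the identity, so that an expansion around Haar measure is no longer the natural tool. It does not show that the master field fails to exist there. We have made no attempt to optimize the logarithmic corrections in $\sigma$, the constant $C_0$, or the growth of $\Gamma_g$.

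\end{document}
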